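\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\DeclareMathOperator{\ran}{ran}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}

\begin{document}

\title[Similarity of Hilbert Modules]{Similarity of Hilbert Modules and Regular Inverses: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^2_m$ denote the Drury-Arveson module, and let $\theta$ be a multiplier from $H^2_m\otimes\cle$ to $H^2_m\otimes\cle_*$ with closed range. Douglas, Foias and Sarkar proved that if the quotient of $H^2_m\otimes\cle_*$ by this range is similar to some $H^2_m\otimes\clf$, then
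$$\theta\psi\theta=\theta$$
for a multiplier $\psi$. Their argument rests on the commutant lifting theorem. We give a self-contained proof which uses no lifting theorem, dilation or realization formula. The multipliers are limits of a one-line recursion, and the required bound comes from the Pythagorean theorem. The same recursion handles the noncommutative case.
\end{abstract}

\maketitle

\section{Introduction}

Sz.-Nagy and Foias showed that similarity to a unilateral shift can be read off from the characteristic function: a pure contraction is similar to a shift exactly when that function has a bounded analytic left inverse (see \cite{NF}).

Douglas, Foias and Sarkar \cite{DFS} carried the necessity of this condition over to the Drury-Arveson (DA) module $H^2_m$. In several variables one has to allow the multiplication operator $M_\theta$ a kernel, so a left inverse is replaced by a \emph{regular inverse}, that is, a multiplier $\psi$ with $\theta\psi\theta=\theta$. Their main result \cite[Corollary 3.7]{DFS} says that $\theta$ has a regular inverse whenever $M_\theta$ has closed range and its cokernel is similar to a DA-module of some multiplicity. The purpose of this note is to prove that result from first principles.

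The difficulty is to solve an equation $AB=C$, in which $A$ and $C$ are module maps, by a \emph{multiplier} $B$. In \cite{DFS} this is done by quoting the commutant lifting theorem (CLT) of \cite{BTV}, which also follows from Popescu's lifting theorem for isometric dilations \cite{P1}. One can equally well quote the DA version of Leech's theorem (see \cite{L} and \cite[Theorem 5.3]{H}). The shortest complete argument known to us proves the latter by the lurking isometry method (see \cite[Chapter 8]{AM}, and \cite[Theorem 3.16]{BB} for both approaches in the free setting). There one converts the hypothesis into the positivity of a kernel, factors that kernel through an auxiliary Hilbert space, and constructs and extends an isometry. One then forms its transfer function, checks that this function solves the equation, and shows by a second kernel computation that it is a multiplier.

We replace all of these steps by the recursion
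$$B_{n+1}=\Big(\sum_{i=1}^m M_{z_i}B_nM_{z_i}^*\Big)\Pi+B_0(I-\Pi),$$
where $B_0$ is the least-norm solution of $AB=C$ and $\Pi$ is one fixed projection. Every $B_n$ solves the equation, the Pythagorean theorem keeps the sequence bounded, and each step fixes the Taylor coefficients of one more degree. The limit is the multiplier. Nothing deeper than the closed graph theorem is used.

The factorization theorem obtained in this way is known, and the ingredients of the proof have a history. The operator $B_0$ comes from Douglas's lemma \cite{D}, and it is the operator that is lifted in the CLT approach to Leech's problem (see \cite{FHK}). Building a lifting one step at a time is classical (see \cite{DMP}). The defect norm used below and the projection $\Pi$ are those underlying the central intertwining lifting of Foias, Frazho, Gohberg and Kaashoek \cite[Chapter IV]{FFGK}, which Popescu extended to several variables \cite{P3}. That is the closest earlier work. Our contribution is to run the construction as an iteration on the solutions of $AB=C$, where it can be checked directly in a few lines.

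Section 2 fixes notation. In Section 3 we prove the factorization theorem and deduce the similarity theorem (Corollary \ref{main}), together with the accompanying results of \cite{DFS} on complemented submodules. Section 4 treats the Fock space, where the condition is also sufficient. In the last section we observe that the CLT itself is a by-product.

\section{Preliminaries}

A \emph{Hilbert module} over $\mathbb{C}[z_1,\ldots,z_m]$ is a Hilbert space on which the variables act as commuting bounded operators. Submodules are closed, quotients carry the quotient norm, and module maps are bounded. Two Hilbert modules are \emph{similar} if there is an invertible module map between them. A linear subspace of a Hilbert module is \emph{complemented} if it has an algebraic complement which is a submodule.

The DA-module $H^2_m$ is the Hilbert space of holomorphic functions on the unit ball $\mathbb{B}^m$ with reproducing kernel $(1-\langle z,w\rangle)^{-1}$. The monomials $z^k$, $k\in\mathbb{N}^m$, form an orthogonal basis, with $\|z^k\|^2=k!/|k|!$. For an arbitrary Hilbert space $\cle$, we regard $H^2_m\otimes\cle$ as a space of $\cle$-valued functions and identify $\cle$ with the constants. A holomorphic function $\theta:\mathbb{B}^m\to\cll(\cle,\cle_*)$ is a \emph{multiplier}, written $\theta\in\clm(\cle,\cle_*)$, if $M_\theta f=\theta f$ defines a bounded operator from $H^2_m\otimes\cle$ to $H^2_m\otimes\cle_*$. When $\ran M_\theta$ is closed, we put
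$$\clh_\theta=(H^2_m\otimes\cle_*)/\ran M_\theta$$
and denote the quotient map by $\pi_\theta$.

Write $S_i$ for multiplication by $z_i$, whatever the coefficient space. The adjoint $S_i^*$ annihilates constants and lowers the degree of nonconstant polynomials. The formula for $\|z^k\|$ gives $S_iS_i^*z^k=(k_i/|k|)z^k$ for $k\neq0$, and hence the familiar identity (see \cite{A})
\begin{equation}\label{row}
\sum_{i=1}^m S_iS_i^*f=f-f(0).
\end{equation}
In particular, the row $S=[S_1\ \cdots\ S_m]$ is a contraction. For a bounded operator $B:H^2_m\otimes\clf\to H^2_m\otimes\cle$, set
$$\sigma(B)=\sum_{i=1}^m S_iBS_i^*=S(B\oplus\cdots\oplus B)S^*.$$
Then
\begin{equation}\label{norm}
\|\sigma(B)\|\le\|B\|.
\end{equation}
Finally, $f$ has \emph{order at least $n$} if its homogeneous components of degree less than $n$ vanish. If all vectors in $\ran B$ have order at least $n$, then all vectors in $\ran\sigma(B)$ have order at least $n+1$.

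\section{Hilbert modules over $\mathbb{C}[z_1,\ldots,z_m]$}

All of the work is in the following form of Leech's theorem.

\begin{Theorem}\label{factor}
Let $\clh$ be a Hilbert module, and let $A:H^2_m\otimes\cle\to\clh$ and $C:H^2_m\otimes\clf\to\clh$ be module maps with $\ran C\subseteq\ran A$. Then $AM_\psi=C$ for some $\psi\in\clm(\clf,\cle)$.
\end{Theorem}

\begin{proof}
Let $B_0f$ be the unique solution $u$ of $Au=Cf$ that is orthogonal to $\ker A$. The linear map $B_0$ has closed graph, so it is bounded. After multiplying $C$ by a positive constant, we may assume that $\|B_0\|<1$. Then
$$\|f\|_D^2=\|f\|^2-\|B_0f\|^2$$
defines an equivalent Hilbert space norm on $H^2_m\otimes\clf$. Any solution of $Au=Cf$ has $u-B_0f\in\ker A$, so that $\|u\|^2=\|B_0f\|^2+\|u-B_0f\|^2$. Thus, whenever $Au=Cf$,
\begin{equation}\label{pyth}
\|u\|\le\|f\|\quad\Longleftrightarrow\quad\|u-B_0f\|\le\|f\|_D.
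\end{equation}
Let $\Pi$ be the projection of $H^2_m\otimes\clf$ onto $\{g:g(0)=0\}$ that is orthogonal \emph{for the norm} $\|\cdot\|_D$, and define
\begin{equation}\label{rec}
B_{n+1}=\sigma(B_n)\Pi+B_0(I-\Pi),\qquad n\ge0.
\end{equation}

\emph{Each $B_n$ is a contraction with $AB_n=C$.} This holds for $n=0$; assume it for $n$. Given $f$, put $g=\Pi f$ and $u=\sigma(B_n)g$, so that
$$B_{n+1}f-B_0f=u-B_0g.$$
Since $A$ and $C$ are module maps and $g(0)=0$, identity \eqref{row} gives
$$Au=\sum_i z_i\cdot AB_nS_i^*g=\sum_i z_i\cdot CS_i^*g=C\sum_iS_iS_i^*g=Cg.$$
Hence $AB_{n+1}f=Cf$. Also $\|u\|\le\|g\|$ by \eqref{norm}, so \eqref{pyth} yields
$$\|B_{n+1}f-B_0f\|=\|u-B_0g\|\le\|g\|_D\le\|f\|_D.$$
Reading \eqref{pyth} in the other direction, we get $\|B_{n+1}f\|\le\|f\|$.

\emph{The sequence converges.} For $n\ge1$ we have $B_{n+1}-B_n=\sigma(B_n-B_{n-1})\Pi$. By induction, all vectors in $\ran(B_{n+1}-B_n)$ have order at least $n$. So $\langle B_nf,p\rangle$ is eventually constant for every $f$ and every $\cle$-valued polynomial $p$. As the polynomials are dense, the contractions $B_n$ converge in the weak operator topology to a contraction $B$. It satisfies $AB=C$ and, by \eqref{rec},
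\begin{equation}\label{fix}
Bg=\sum_iS_iBS_i^*g\qquad\text{whenever }g(0)=0.
\end{equation}

\emph{The limit is a multiplier.} Define a holomorphic function $\psi:\mathbb{B}^m\to\cll(\clf,\cle)$ by $\psi(z)x=(Bx)(z)$ for $x\in\clf$. Then $Bp=\psi p$ for constant $p$. If $p$ is a homogeneous polynomial of positive degree, then \eqref{fix}, induction on the degree and \eqref{row} give
$$Bp=\sum_iz_i\,BS_i^*p=\sum_iz_i\,\psi\,S_i^*p=\psi p.$$
Since the polynomials are dense and point evaluations are continuous, $Bf=\psi f$ for all $f$.
\end{proof}

Taking $A=I$ shows, in particular, that every module map between DA-modules is given by a multiplier. The rest of this section is algebra. We begin with the description of regular inverses in \cite[Theorem 3.4]{DFS}.

\begin{Theorem}\label{regular}
A multiplier $\theta\in\clm(\cle,\cle_*)$ has a regular inverse $\psi\in\clm(\cle_*,\cle)$ if and only if $\ran M_\theta$ is complemented in $H^2_m\otimes\cle_*$. In that case $\ran M_\theta$ is closed.
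\end{Theorem}

\begin{proof}
If $\theta\psi\theta=\theta$, then $M_\theta M_\psi$ is an idempotent module map with the same range as $M_\theta$. This range is therefore closed, and $\ker M_\theta M_\psi$ is a complement.

Conversely, let the submodule $\cln$ be a complement. The quotient map $\rho$ onto $(H^2_m\otimes\cle_*)/\cln$ is then bijective on $\ran M_\theta$. Theorem \ref{factor}, with $A=\rho M_\theta$ and $C=\rho$, gives $\psi$ with $\rho M_\theta M_\psi=\rho$. Thus $\rho M_\theta M_\psi M_\theta=\rho M_\theta$, and $\rho$ can be cancelled.
\end{proof}

The main result of \cite{DFS} also follows directly from Theorem \ref{factor}, by the usual argument for projective modules. The next statement comprises their Corollaries 3.5 and 3.7.

\begin{Corollary}[Douglas-Foias-Sarkar]\label{main}
Let $\cle$, $\cle_*$ and $\clf$ be Hilbert spaces and let $\theta\in\clm(\cle,\cle_*)$. Suppose that $\ran M_\theta$ is closed and that $\clh_\theta$ is similar to $H^2_m\otimes\clf$. Then $\pi_\theta$ has a right inverse which is a module map, and there is $\psi\in\clm(\cle_*,\cle)$ with
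$$\theta(z)\psi(z)\theta(z)=\theta(z),\qquad z\in\mathbb{B}^m.$$
\end{Corollary}

\begin{proof}
Let $X:H^2_m\otimes\clf\to\clh_\theta$ be an invertible module map. As $\pi_\theta$ is onto, Theorem \ref{factor} gives $\varphi$ with $\pi_\theta M_\varphi=X$. So $R=M_\varphi X^{-1}$ is a right inverse of $\pi_\theta$. The module map $I-R\pi_\theta$ takes its values in $\ker\pi_\theta=\ran M_\theta$, and Theorem \ref{factor} gives $\psi$ with $M_\theta M_\psi=I-R\pi_\theta$. Since $\pi_\theta M_\theta=0$, it follows that $M_\theta M_\psi M_\theta=M_\theta$.
\end{proof}

For completeness, we include the reformulation of the converse found in \cite{DFS}.

\begin{Corollary}\label{converse}
For each $m$, the following assertions are equivalent.

(i) If a multiplier $\theta$ has a regular inverse, then $\clh_\theta$ is similar to some $H^2_m\otimes\clf$.

(ii) Every complemented submodule of any $H^2_m\otimes\cle_*$ is similar to some $H^2_m\otimes\clf$.
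\end{Corollary}

\begin{proof}
If a submodule $\cln$ is a complement of $\ran M_\theta$, then $\pi_\theta|_{\cln}$ is an invertible module map onto $\clh_\theta$. With Theorem \ref{regular}, this shows that (ii) implies (i). Conversely, a complemented submodule $\cln$ is the kernel of an idempotent module map $M_\theta$. Then $\theta$ is its own regular inverse and $\cln$ is similar to $\clh_\theta$, so (i) implies (ii).
\end{proof}

\section{Hilbert modules over $\mathbb{F}[Z_1,\ldots,Z_m]$}

Now let $\mathbb{F}[Z_1,\ldots,Z_m]$ be the algebra of complex polynomials in $m$ noncommuting variables. Hilbert modules over it are defined as before, without commutativity. The Fock space $F^2_m$ has an orthonormal basis $\{e_\alpha\}$ indexed by the words in the letters $1,\ldots,m$, and it is graded by the length $|\alpha|$. The variable $Z_i$ acts on $F^2_m\otimes\cle$ by $S_i(e_\alpha\otimes x)=e_{i\alpha}\otimes x$, so that $S_i^*S_j=\delta_{ij}I$. Module maps between such spaces are called \emph{multi-analytic}. If $f(0)$ denotes the component of $f$ of degree zero, then \eqref{row}, \eqref{norm} and the observation on orders in Section 2 remain true.

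\begin{Lemma}\label{ncfactor}
Let $\clh$ be a Hilbert module over $\mathbb{F}[Z_1,\ldots,Z_m]$, and let $A:F^2_m\otimes\cle\to\clh$ and $C:F^2_m\otimes\clf\to\clh$ be module maps with $\ran C\subseteq\ran A$. Then $AB=C$ for some multi-analytic $B$.
\end{Lemma}

\begin{proof}
Up to and including \eqref{fix}, the proof of Theorem \ref{factor} makes no use of commutativity. Taking $g=S_jf$ in \eqref{fix} gives $BS_jf=S_jBf$.
\end{proof}

\begin{Theorem}\label{nc}
Let $\Theta:F^2_m\otimes\cle\to F^2_m\otimes\cle_*$ be multi-analytic with closed range. The module $\clh_\Theta=(F^2_m\otimes\cle_*)/\ran\Theta$ is similar to some $F^2_m\otimes\clf$ if and only if there is a multi-analytic $\Psi$ with $\Theta\Psi\Theta=\Theta$.
\end{Theorem}

\begin{proof}
For necessity, repeat the proof of Corollary \ref{main} with Lemma \ref{ncfactor} in place of Theorem \ref{factor}.

Suppose that $\Theta\Psi\Theta=\Theta$. Then $\cln=\ker\Theta\Psi$ is a complement of $\ran\Theta$, so $\clh_\Theta$ is similar to $\cln$. We finish with the wandering subspace argument of \cite{P1}. Put $\clf=\cln\ominus(S_1\cln\oplus\cdots\oplus S_m\cln)$, and let $S_\alpha$ be the product of the $S_i$ along the word $\alpha$. The $S_i$ are isometries with orthogonal ranges, so for every $n$
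$$\cln=\bigoplus_{|\alpha|<n}S_\alpha\clf\ \oplus\ \bigoplus_{|\alpha|=n}S_\alpha\cln.$$
A vector of $\cln$ orthogonal to every $S_\alpha\clf$ therefore has order at least $n$ for all $n$, and so is zero. Hence $e_\alpha\otimes x\mapsto S_\alpha x$ defines a unitary module map of $F^2_m\otimes\clf$ onto $\cln$.
\end{proof}

For injective $\Theta$ this is \cite[Theorem 5.3]{DFS}, and the condition reduces to $\Psi\Theta=I$. The module defined by a pure row contraction is unitarily equivalent to $\clh_\Theta$, where the isometry $\Theta$ is its characteristic function \cite{P2}. So \cite[Theorem 5.2]{DFS} is included as well, and the case $m=1$ is the theorem of Sz.-Nagy and Foias recalled in the introduction.

\section{Concluding remarks}

The proof of Theorem \ref{factor} also gives the best constant. Let $c=\|B_0\|$, computed before any rescaling. Every solution of $AB=C$ has norm at least $c$. For $\gamma>c$, the proof applied to $C/\gamma$ produces a module map of norm at most $\gamma$ solving $AB=C$. A weak operator cluster point as $\gamma\downarrow c$ is again a solution and a module map, so it is a multiplier of norm exactly $c$. Now let $X$ be a module map between two quotients of DA-modules, with quotient maps $\pi$ and $\pi_*$, and take $A=\pi_*$ and $C=X\pi$. Then $c=\|X\|$, and we obtain $\psi$ with $\pi_*M_\psi=X\pi$ and $\|M_\psi\|=\|X\|$. This is the CLT in the form quoted in \cite{DFS}.

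We do not decide whether the equivalent assertions of Corollary \ref{converse} hold for $m>1$, a question left open in \cite{DFS}. The results on finite inner resolutions in \cite[Section 4]{DFS} are independent of the similarity theorem, and their proofs there are already elementary.

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{A} W. Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator theory}, Acta Math. 181 (1998), 159--228.

\bibitem{BB} J. A. Ball and V. Bolotnikov, \emph{Hardy-space function theory, operator model theory, and dissipative linear systems: the multivariable, free-noncommutative, weighted Bergman-space setting}, arXiv:1906.02814.

\bibitem{BTV} J. A. Ball, T. T. Trent and V. Vinnikov, \emph{Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper. Theory Adv. Appl. 122, Birkh\"auser, Basel, 2001, 89--138.

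\bibitem{D} R. G. Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. 17 (1966), 413--415.

\bibitem{DFS} R. G. Douglas, C. Foias and J. Sarkar, \emph{Resolutions of Hilbert modules and similarity}, J. Geom. Anal. 22 (2012), 471--490. Numbering follows arXiv:0907.2487.

\bibitem{DMP} R. G. Douglas, P. S. Muhly and C. Pearcy, \emph{Lifting commuting operators}, Michigan Math. J. 15 (1968), 385--395.

\bibitem{FFGK} C. Foias, A. E. Frazho, I. Gohberg and M. A. Kaashoek, \emph{Metric Constrained Interpolation, Commutant Lifting and Systems}, Oper. Theory Adv. Appl. 100, Birkh\"auser, Basel, 1998.

\bibitem{FHK} A. E. Frazho, S. ter Horst and M. A. Kaashoek, \emph{State space formulas for a suboptimal rational Leech problem II: Parametrization of all solutions}, arXiv:1408.2145.

\bibitem{H} M. Hartz, \emph{An invitation to the Drury-Arveson space}, arXiv:2204.01559.

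\bibitem{L} R. B. Leech, \emph{Factorization of analytic functions and operator inequalities}, Integral Equations Operator Theory 78 (2014), 71--73.

\bibitem{P1} G. Popescu, \emph{Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. 316 (1989), 523--536.

\bibitem{P2} G. Popescu, \emph{Characteristic functions for infinite sequences of noncommuting operators}, J. Operator Theory 22 (1989), 51--71.

\bibitem{P3} G. Popescu, \emph{Central intertwining lifting, suboptimization, and interpolation in several variables}, J. Funct. Anal. 189 (2002), 132--154.

\bibitem{NF} B. Sz.-Nagy and C. Foias, \emph{On the structure of intertwining operators}, Acta Sci. Math. (Szeged) 35 (1973), 225--254.

\end{thebibliography}

\end{document}
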